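\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{Step}{Step}[section]

\begin{document}
\title[The Adimurthi-Druet inequality near the first eigenvalue]{Non-attainment in the Adimurthi-Druet inequality without blow-up analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mancini and Thizy proved, by a fine blow-up analysis, that the Adimurthi-Druet inequality has no extremal when its parameter $\alpha$ is close to the first Dirichlet eigenvalue. We give a short direct proof, based on the logarithmic Hardy-Littlewood-Sobolev inequality and on an elementary comparison of two level sets. The Euler-Lagrange equation is not used. The proof also gives the value of the supremum and an explicit lower bound for the deficit of every admissible function.
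\end{abstract}

\maketitle

\section{Introduction}
Throughout, $\Omega\subset\mathbb{R}^2$ is a smooth, bounded and connected domain, $H^1_0=H^1_0(\Omega)$, and $\lambda_1$ is the lowest Dirichlet eigenvalue in $\Omega$ of $\Delta=-\partial_{xx}-\partial_{yy}$. Given $\alpha\ge0$, consider
\begin{equation}\label{AD}
C_\alpha(\Omega)=\sup_{u\in H^1_0,\ \|\nabla u\|_2=1}\int_\Omega \exp\left(4\pi u^2\left(1+\alpha\|u\|_2^2\right)\right)dx\,.
\end{equation}
Moser's inequality \cite{Moser} states that $C_0(\Omega)<+\infty$, and Adimurthi-Druet \cite{AD} showed that $C_\alpha(\Omega)$ is finite exactly when $\alpha<\lambda_1$.

The supremum is attained for $\alpha=0$ (Carleson-Chang \cite{CC}, Struwe \cite{Struwe}, Flucher \cite{Flucher}) and for small $\alpha>0$ (Lu-Yang \cite{LuYang}). Mancini-Thizy \cite{MT} discovered that it is not attained for $\alpha$ close to $\lambda_1$. Our purpose is to give a simple proof of their theorem, in a quantitative form. For $\alpha\in[0,\lambda_1)$, let $G_\alpha$ be $4\pi$ times the Dirichlet Green's function of $\Delta-\alpha$ in $\Omega$, and define $H_\alpha$, $M_\alpha$ and $L_\alpha$ by
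\begin{equation}\label{DefL}
G_\alpha(x,y)=\log\frac{1}{|x-y|^2}+H_\alpha(x,y)\,,\quad M_\alpha=\sup_{x\in\Omega}H_\alpha(x,x)\,,\quad L_\alpha=\pi e^{1+M_\alpha}\,.
\end{equation}

\begin{thm}[Non-attainment, with a remainder]\label{MainThm}
There is $\alpha_0\in(0,\lambda_1)$, depending only on $\Omega$, with the following property. If $\alpha_0\le\alpha<\lambda_1$, then $C_\alpha(\Omega)=|\Omega|+L_\alpha$, and every $u\in H^1_0$ with $\|\nabla u\|_2=1$ satisfies
\begin{equation}\label{Deficit}
\int_\Omega \exp\left(4\pi u^2\left(1+\alpha\|u\|_2^2\right)\right)dx\le C_\alpha(\Omega)-\frac{\alpha L_\alpha}{4}\|u\|_2^2\,.
\end{equation}
In particular, the supremum in \eqref{AD} is not attained for these $\alpha$.
\end{thm}

The proof in \cite{MT}, the only earlier one we know of, studies a blowing-up sequence of solutions of the Euler-Lagrange equation. Since the first terms of their energy expansion cancel, it needs a three-term expansion of the radial bubble, together with the pointwise theory of Druet \cite{Druet} and Druet-Thizy \cite{DT}. Related non-existence results for other perturbations are due to Thizy \cite{Thizy} and Chen-Jiang-Lu-Zhu \cite{CJLZ}.

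Here we estimate the functional at an arbitrary $u$. Set $s=\alpha\|u\|_2^2$ and write the integrand as $e^{v^2}$. If the integral is large, it is essentially carried by the set where $|v|$ is within $O(1/\gamma)$ of a single height $\gamma$. Replacing $v^2$ by its tangent $2\gamma|v|-\gamma^2$ then costs a relative error $O(\gamma^{-2})$, while an Onofri-type inequality gains a factor $e^{-s^2\gamma^2}$. The gain wins because $s\gamma^2$ is large for $\alpha$ near $\lambda_1$. We never have to locate a concentration point or to identify a profile.

Several ingredients have a history. The number $|\Omega|+L_\alpha$ is the usual concentration level of \cite{CC,Flucher,LuYang}. The quadratic form $Q_\alpha$ below was used in this context by Tintarev \cite{Tintarev} and Yang \cite{Yang}. Bounding the concentration level through an Onofri-type inequality goes back to \cite{CC} and is made explicit by Iula-Mancini \cite{IM}. Step \ref{StOnofri} adapts the duality between the Onofri and logarithmic Hardy-Littlewood-Sobolev inequalities of Carlen-Loss \cite{CL} and Beckner \cite{Beckner}; Li-Sun \cite{LS} recently applied a different entropy duality to the radial problem with $\alpha=0$. Step \ref{StTwoLevels} is a variant of the one-dimensional lemmas of Moser \cite{Moser} and Adams \cite{Adams}. Finally, the divergence of $s\gamma^2$ is the counterpart of \cite[(3.3)]{MT}. No result of \cite{AD} or \cite{MT} is used.

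In Section \ref{SectThm} we prove that $C_\alpha(\Omega)\ge|\Omega|+L_\alpha$ and deduce Theorem \ref{MainThm} from the upper bound of Proposition \ref{MainProp}. That proposition is established in Section \ref{SectProp}.

\section{Proof of Theorem \ref{MainThm}}\label{SectThm}
We first recall the classical facts that we need. Besides $C_0(\Omega)<+\infty$, we use its consequence that $e^{w^2}\in L^1(\Omega)$ for every $w\in H^1_0$. Let $\mathcal{P}$ be the set of compactly supported $f\in L^2(\mathbb{R}^2)$ with $f\ge0$ and $\int f=1$. The logarithmic Hardy-Littlewood-Sobolev inequality \cite{CL,Beckner} reads
\begin{equation}\label{HLS}
\sup_{f\in\mathcal{P}}J(f)=1+\log\pi\,,\quad J(f):=\iint\log\frac{1}{|x-y|^2}f(x)f(y)\,dxdy-\int f\log f\,dx\,,
\end{equation}
the supremum being approached by normalized truncations of $(1+|x|^2)^{-2}$. Riesz's inequality \cite[Theorem 3.7]{LL} says that, for $f\in\mathcal{P}$ and for $k$ nonincreasing with a finite limit at infinity, $\iint k(|x-y|)f(x)f(y)\,dxdy$ does not decrease when $f$ is replaced by its symmetric decreasing rearrangement $f^*$.

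Let $d$ be the diameter of $\Omega$. Let $\lambda_1<\lambda_2\le\dots$ be the Dirichlet eigenvalues of $\Delta$, with $L^2$-orthonormal eigenfunctions $\varphi_j$ and $\varphi_1>0$. It is standard that $H_0$ is symmetric and smooth in $\Omega\times\Omega$, that $G_0>0$ and that $H_0\le2\log d$. Hence $x\mapsto G_0(x,\cdot)$ is bounded and continuous from $\Omega$ to $L^2$. Taking Fourier coefficients, $x\mapsto(\varphi_j(x)/\lambda_j)_j$ is bounded and continuous from $\Omega$ to $\ell^2$. Comparing the eigenvalues of $(\Delta-\alpha)^{-1}$ and $\Delta^{-1}$, we find
\begin{equation}\label{Spectral}
H_\alpha=H_0+N_\alpha\,,\quad N_\alpha(x,y)=4\pi\sum_{j\ge1}\frac{\alpha\lambda_j}{\lambda_j-\alpha}\,\frac{\varphi_j(x)}{\lambda_j}\,\frac{\varphi_j(y)}{\lambda_j}\,.
\end{equation}
For fixed $\alpha<\lambda_1$, the function $N_\alpha$ is therefore bounded and continuous. Thus $H_\alpha$ is continuous, $M_\alpha$ is finite, and $\sup_y\|G_\alpha(\cdot,y)\|_2<+\infty$.

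Now fix $\alpha\in(0,\lambda_1)$. For $w\in H^1_0$ and $f_1,f_2\in L^2(\Omega)$, set
$$Q_\alpha(w)=\|\nabla w\|_2^2-\alpha\|w\|_2^2\,,\quad \mathcal{G}_\alpha(f_1,f_2)=\iint G_\alpha(x,y)f_1(x)f_2(y)\,dxdy\,.$$
If $f\in L^2(\Omega)$, then $w_f=\int G_\alpha(\cdot,y)f(y)\,dy\in H^1_0$ solves $(\Delta-\alpha)w_f=4\pi f$, so that $Q_\alpha(w_f)=4\pi\mathcal{G}_\alpha(f,f)$. The Cauchy-Schwarz inequality for the positive form $Q_\alpha$ gives
\begin{equation}\label{CS}
\left(\int_\Omega fw\,dx\right)^2\le\frac{Q_\alpha(w)}{4\pi}\,\mathcal{G}_\alpha(f,f)\quad\text{for all }w\in H^1_0\,,
\end{equation}
with equality when $w$ is a multiple of $w_f$.

To each $u\in H^1_0$ with $\|\nabla u\|_2=1$ we associate $s=\alpha\|u\|_2^2\in(0,1)$ and $v=\sqrt{4\pi(1+s)}\,u$. The integral in \eqref{AD} is then $\int_\Omega e^{v^2}dx$, and
\begin{equation}\label{Constraint}
\|\nabla v\|_2^2=4\pi(1+s)\,,\quad Q_\alpha(v)=4\pi(1-s^2)\,.
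\end{equation}

We claim that
\begin{equation}\label{Lower}
C_\alpha(\Omega)\ge|\Omega|+L_\alpha\,.
\end{equation}
Take $x_0\in\Omega$ and $f\in\mathcal{P}$. For small $\eta>0$, the density $f_\eta=\eta^{-2}f((\cdot-x_0)/\eta)$ is supported in $\Omega$. Let $T_\eta=\mathcal{G}_\alpha(f_\eta,f_\eta)$. Since $J(f_\eta)=J(f)$ and $H_\alpha$ is continuous, we have, as $\eta\to0$,
$$T_\eta\to+\infty\,,\quad T_\eta-\int f_\eta\log f_\eta\,dx\to J(f)+H_\alpha(x_0,x_0)\,.$$
Let $s_\eta$ and $v_\eta$ be associated to $u=w_{f_\eta}/\|\nabla w_{f_\eta}\|_2$. We have $\|w_{f_\eta}\|_2=O(1)$ by Minkowski's inequality, and $\|\nabla w_{f_\eta}\|_2^2\ge4\pi T_\eta$. Hence $s_\eta=O(1/T_\eta)$, and the equality case of \eqref{CS} yields
$$\int f_\eta v_\eta^2\,dx\ge\left(\int f_\eta v_\eta\,dx\right)^2=(1-s_\eta^2)T_\eta=T_\eta+o(1)\,.$$
Jensen's inequality for the measure $f_\eta\,dx$ now gives
$$\log\int_{\{f_\eta>0\}}e^{v_\eta^2}dx\ge\int f_\eta v_\eta^2\,dx-\int f_\eta\log f_\eta\,dx\ge J(f)+H_\alpha(x_0,x_0)+o(1)\,.$$
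The rest of $\Omega$ has measure $|\Omega|+o(1)$, and $e^{v_\eta^2}\ge1$ there. Therefore $C_\alpha(\Omega)\ge|\Omega|+\exp(J(f)+H_\alpha(x_0,x_0))$. Taking the supremum over $f$ and $x_0$ proves \eqref{Lower}.

On the other hand, for $\alpha\in[\alpha_0,\lambda_1)$, Proposition \ref{MainProp} below shows that every admissible $u$ satisfies
$$\int_\Omega e^{v^2}dx\le|\Omega|+L_\alpha-\frac{s}{4}L_\alpha\,.$$
Together with \eqref{Lower}, this gives $C_\alpha(\Omega)=|\Omega|+L_\alpha$ and \eqref{Deficit}. Since $s>0$, no $u$ is extremal. Theorem \ref{MainThm} follows.

\section{Level-set analysis on \eqref{Constraint}}\label{SectProp}
\begin{prop}\label{MainProp}
There is $\alpha_0\in(0,\lambda_1)$, depending only on $\Omega$, such that
\begin{equation}\label{Upper}
\int_\Omega\left(e^{v^2}-1\right)dx\le\left(1-\frac{s}{4}\right)L_\alpha
\end{equation}
whenever $\alpha\in[\alpha_0,\lambda_1)$, $s\in(0,1)$ and $v\in H^1_0$ satisfy \eqref{Constraint}.
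\end{prop}

In this section, $c$, $C$, $C_1$, $K_0$ and $K$ are positive constants depending only on $\Omega$; the first two may change from line to line. All statements are made for $\alpha$ close to $\lambda_1$, with a threshold depending only on $\Omega$. We start by bounding $G_\alpha$ by a decreasing function of $|x-y|$.

\begin{Step}\label{StGreen}
We have $L_\alpha\to+\infty$ as $\alpha\to\lambda_1^-$. Moreover, there is $K$ such that
\begin{equation}\label{Kernel}
G_\alpha(x,y)\le M_\alpha+\log\left(\frac{1}{|x-y|^2}+K\right)\quad\text{for all }x\neq y\text{ in }\Omega\,.
\end{equation}
\end{Step}

\begin{proof}[Proof of Step \ref{StGreen}]
For $j\ge2$, we have $\frac{\alpha\lambda_j}{\lambda_j-\alpha}\le\frac{\lambda_1\lambda_2}{\lambda_2-\lambda_1}$. So \eqref{Spectral} gives
$$\left|N_\alpha(x,y)-a_\alpha\varphi_1(x)\varphi_1(y)\right|\le C\,,\quad\text{where } a_\alpha=\frac{4\pi\alpha}{\lambda_1(\lambda_1-\alpha)}\to+\infty\,.$$
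Let $m=\max\varphi_1$. Evaluating $H_\alpha(x,x)$ at a maximum point of $\varphi_1$, we get $M_\alpha\ge a_\alpha m^2-C$, whence $L_\alpha\to+\infty$.

The set $\Sigma=\{\varphi_1\ge m/2\}$ is a compact subset of $\Omega$. If $x$ or $y$ lies outside $\Sigma$, then $H_\alpha(x,y)\le\frac12a_\alpha m^2+C\le M_\alpha$. Suppose now that $x,y\in\Sigma$. The coefficients in \eqref{Spectral} are positive, so $N_\alpha(x,y)\le\frac12(N_\alpha(x,x)+N_\alpha(y,y))$, and therefore
$$H_\alpha(x,y)\le M_\alpha+\left[H_0(x,y)-\tfrac12H_0(x,x)-\tfrac12H_0(y,y)\right]\,.$$
The bracket is smooth and independent of $\alpha$. By the symmetry of $H_0$, it vanishes on the diagonal together with its gradient, so it is at most $K_0|x-y|^2$ on $\Sigma\times\Sigma$.

Thus $H_\alpha(x,y)\le M_\alpha+K_0|x-y|^2$ in all of $\Omega\times\Omega$. Define $K$ by $\log(1+Kd^2)=K_0d^2$. By concavity, $K_0r^2\le\log(1+Kr^2)$ for $0\le r\le d$, and \eqref{Kernel} follows.
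\end{proof}

Next comes an Onofri-type inequality, whose constant is close to $L_\alpha$ on any set of small measure, whatever its shape or position.

\begin{Step}\label{StOnofri}
For every measurable $E\subset\Omega$ and every $w\in H^1_0$,
\begin{equation}\label{Onofri}
\int_Ee^{2w}dx\le L_\alpha\exp\left(\frac{Q_\alpha(w)}{4\pi}+2K|E|\right)\,.
\end{equation}
\end{Step}

\begin{proof}[Proof of Step \ref{StOnofri}]
We may assume $|E|>0$. Let $Z=\int_Ee^{2w}dx$ and $f=Z^{-1}e^{2w}\mathbf{1}_E\in\mathcal{P}$. By \eqref{CS} and $2\sqrt{ab}\le a+b$,
$$\log Z=2\int fw\,dx-\int f\log f\,dx\le\frac{Q_\alpha(w)}{4\pi}+\mathcal{G}_\alpha(f,f)-\int f\log f\,dx\,.$$
By \eqref{Kernel} and Riesz's inequality,
$$\mathcal{G}_\alpha(f,f)\le M_\alpha+\iint\left(\log\frac{1}{|x-y|^2}+\log\left(1+K|x-y|^2\right)\right)f^*(x)f^*(y)\,dxdy\,.$$
Since $f^*$ is supported in a disk of area $|E|$, we have $|x-y|^2\le4|E|/\pi\le2|E|$ in this integral. As $\int f\log f=\int f^*\log f^*$, we obtain
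$$\log Z\le\frac{Q_\alpha(w)}{4\pi}+M_\alpha+J(f^*)+2K|E|\,,$$
and we conclude with \eqref{HLS}.
\end{proof}

From now on, $v$ and $s$ are as in Proposition \ref{MainProp}. Replacing $v$ by $|v|$, we assume $v\ge0$. For $t\ge0$ we set
$$\mu(t)=|\{x\in\Omega:v(x)\ge t\}|\,,\quad g(t)=e^{t^2}\mu(t)\,,$$
so that
\begin{equation}\label{Layer}
\int_\Omega\left(e^{v^2}-1\right)dx=\int_0^\infty2t\,g(t)\,dt\,.
\end{equation}
We also set $B_\alpha=(1+Kd^2)L_\alpha$. The next step says that $g$ cannot be large at two distant heights.

\begin{Step}\label{StTwoLevels}
For all $0\le t_1\le t_2$,
\begin{equation}\label{TwoLevels}
g(t_1)^3g(t_2)\le B_\alpha^4\,e^{-2t_1(t_2-t_1)}\,.
\end{equation}
\end{Step}

\begin{proof}[Proof of Step \ref{StTwoLevels}]
We may assume $\mu(t_2)>0$. For $i=1,2$, let $f_i=\mu(t_i)^{-1}\mathbf{1}_{\{v\ge t_i\}}$. Among sets of given area, the mean value of $\log|x-\cdot|^{-2}$ is largest on the disk centered at $x$, where it equals $1+\log(\pi/\text{area})$. Hence, by \eqref{Kernel}, for all $x\in\Omega$,
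$$\int G_\alpha(x,y)f_i(y)\,dy\le M_\alpha+\log(1+Kd^2)+1+\log\frac{\pi}{\mu(t_i)}=\log\frac{B_\alpha}{\mu(t_i)}=:\tau_i\,.$$
In particular $\mathcal{G}_\alpha(f_1,f_1)\le\tau_1$, $\mathcal{G}_\alpha(f_2,f_1)\le\tau_1$ and $\mathcal{G}_\alpha(f_2,f_2)\le\tau_2$. Since $Q_\alpha(v)\le4\pi$, inequality \eqref{CS} with $f=f_1+f_2$ gives
$$(t_1+t_2)^2\le\left(\int_\Omega(f_1+f_2)v\,dx\right)^2\le3\tau_1+\tau_2\,.$$
Substituting $\tau_i=t_i^2+\log(B_\alpha/g(t_i))$, we get \eqref{TwoLevels}.
\end{proof}

If the integral in \eqref{Layer} is smaller than $L_\alpha/2$, then \eqref{Upper} holds. So we assume from now on that it is at least $L_\alpha/2$.

\begin{Step}\label{StHeight}
There is $\gamma\ge1$ such that $g(\gamma)\ge cL_\alpha$ and
\begin{equation}\label{Tails}
g(t)\le
\begin{cases}
B_\alpha\,e^{-\gamma t/4}&\text{for }0\le t\le\gamma/2\,,\\
B_\alpha\,e^{-\gamma|t-\gamma|/4}&\text{for }t\ge\gamma/2\,.
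\end{cases}
\end{equation}
\end{Step}

\begin{proof}[Proof of Step \ref{StHeight}]
The function $g$ is upper semicontinuous, and $g(t)\le\int_{\{v\ge t\}}e^{v^2}dx\to0$ as $t\to+\infty$. So it attains its maximum over $[1,+\infty)$ at some $\gamma$.

Let $t\ge0$ be such that $g(t)\le g(\gamma)$. Applying \eqref{TwoLevels} to the two heights $t$ and $\gamma$, we get
$$g(t)^4\le B_\alpha^4\exp\left(-2\min(t,\gamma)|t-\gamma|\right)\,,$$
which implies \eqref{Tails} at $t$. In particular, \eqref{Tails} holds for $t\ge1$.

For $t\ge1$, we write $g(t)\le\sqrt{g(\gamma)}\sqrt{g(t)}$ and use \eqref{Tails} in the second factor. For $t\le1$, we have $g(t)\le e|\Omega|$. Then \eqref{Layer} gives
\begin{align*}
\frac{L_\alpha}{2}&\le e|\Omega|+2\sqrt{g(\gamma)B_\alpha}\left(\int_0^\infty te^{-\gamma t/8}dt+\int_0^\infty te^{-\gamma|t-\gamma|/8}dt\right)\\
&\le e|\Omega|+C\sqrt{g(\gamma)L_\alpha}\,,
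\end{align*}
because $\gamma\ge1$. Since $L_\alpha\to+\infty$, it follows that $g(\gamma)\ge cL_\alpha\ge e|\Omega|$. Thus $g(t)\le g(\gamma)$ on $[0,1]$ as well, and \eqref{Tails} holds for all $t\ge0$.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{MainProp}]
Write $h=t-\gamma$. From $1\le e^{-h^2}+h^2$ we get $t\le\gamma e^{-h^2}+|h|+\gamma h^2$. Since $t^2-h^2=2\gamma t-\gamma^2$, this gives
$$t\,g(t)\le\gamma e^{2\gamma t-\gamma^2}\mu(t)+\left(|h|+\gamma h^2\right)g(t)\,.$$
We use this in \eqref{Layer} for $t\ge\gamma/2$, and we set $E=\{v\ge\gamma/2\}$. By Fubini's theorem and \eqref{Tails},
\begin{align*}
\int_\Omega\left(e^{v^2}-1\right)dx&\le\int_Ee^{2\gamma v-\gamma^2}dx+2B_\alpha\int_0^\infty te^{-\gamma t/4}dt\\
&\quad+2B_\alpha\int_{\mathbb{R}}\left(|h|+\gamma h^2\right)e^{-\gamma|h|/4}dh\\
&\le\int_Ee^{2\gamma v-\gamma^2}dx+\frac{CL_\alpha}{\gamma^2}\,.
\end{align*}
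By \eqref{Onofri} with $w=\gamma v$ and by \eqref{Constraint}, the remaining integral is at most $L_\alpha\exp(-s^2\gamma^2+2K|E|)$. Moreover $|E|\le4\|v\|_2^2/\gamma^2\le32\pi/(\lambda_1\gamma^2)$. Since $\gamma\ge1$, we arrive at
\begin{equation}\label{Balance}
\int_\Omega\left(e^{v^2}-1\right)dx\le L_\alpha\left(e^{-s^2\gamma^2}+\frac{C_1}{\gamma^2}\right)\,.
\end{equation}

It remains to see that $s\gamma^2$ is large. Moser's inequality, applied to $v/\|\nabla v\|_2$, gives $\mu(\gamma)e^{\gamma^2/(1+s)}\le C_0(\Omega)$. Hence, by Step \ref{StHeight},
$$cL_\alpha\le g(\gamma)\le C_0(\Omega)\,e^{s\gamma^2}\,.$$
As $L_\alpha\to+\infty$, we can choose $\alpha_0$, depending only on $\Omega$, so that $s\gamma^2\ge\max(1,4C_1)$ whenever $\alpha\in[\alpha_0,\lambda_1)$. Then, since $0<s<1$,
$$e^{-s^2\gamma^2}+\frac{C_1}{\gamma^2}\le e^{-s}+\frac{s}{4}\le1-\frac{s}{2}+\frac{s}{4}=1-\frac{s}{4}\,,$$
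and \eqref{Balance} gives \eqref{Upper}.
\end{proof}

\end{document}
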